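\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\db}{\bar\partial}
\newcommand{\Cinf}{\mathscr C^\infty}
\newcommand{\Cr}{\mathscr C^r}
\newcommand{\Bmod}{B_{\mathrm{mod}}}
\newcommand{\Oeven}{\mathcal O_\Lambda^{\mathrm{even}}}

\title[Bergman kernel asymptotics at degenerate points]
{A Short Proof of the Bergman Kernel Asymptotics at Curvature-Degenerate Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
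We give a short proof of Chiang's theorem on the Bergman kernels of high powers of a
semipositive line bundle near a point of good finite type in the ample locus. The
theorem asserts localization, off-diagonal decay and, for a quasihomogeneous model, a
full asymptotic expansion. We also prove its general form under two spectral gap
assumptions. An identity for two idempotents turns the model gap into a weighted $L^2$
estimate, and this gives localization with an error $O(e^{-k^\gamma})$. The expansion
is then read off from a geometric series. No resolvent estimates, elliptic estimates
or symbol classes are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $(L,h)$ be a Hermitian holomorphic line bundle over a compact Hermitian manifold
$(X,\omega)$ of dimension $n$, and let $B_k(x,y)$ be the Bergman kernel of $L^k$. For
positive curvature, the behavior of $B_k$ as $k\to\infty$ is well understood. Tian
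\cite{Tia90} found the leading term, and Catlin \cite{Cat99} and Zelditch \cite{Zel98}
expanded $B_k(p,p)$ in the powers $k^n,k^{n-1},\dots$. Other proofs are due to
Dai--Liu--Ma \cite{DLM06}, Berman--Berndtsson--Sj\"ostrand \cite{BBS08} and
Hezari--Kelleher--Seto--Xu \cite{HKSX16}.

Less is known if we only assume $\ii\Theta_h(L)\geq0$. Hsiao and Marinescu \cite{HM14}
extended the expansion to those points of the ample locus where the curvature is
positive. Degenerate points were treated by Cho, Kamimoto and Nose \cite{CKN11} for
certain torus-invariant models, and by Marinescu and Savale \cite{MS24} on Riemann
surfaces. Recently, Chiang \cite{Chi26} proved localization in every dimension at the
points he calls of good finite type, together with a full expansion when the model is
quasihomogeneous. His proof estimates the resolvent kernels of rescaled Kodaira
Laplacians, replaces $\omega$ by a metric depending on $k$, and compares spectral
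cut-offs by the Helffer--Sj\"ostrand formula. Elliptic estimates and Sobolev
interpolation then give pointwise bounds, and a symbol calculus adapted from
Hsiao--Savale \cite{HS22} gives the expansion.

In this paper, we prove Chiang's theorem by working with the projections alone. There
are three steps.
\begin{enumerate}
\item Let $\Pi$ be a Bergman projection on $\C^n$ with a spectral gap, and let $g$ have
small Lipschitz constant. The norm of $e^g\Pi e^{-g}-\Pi$ satisfies a quadratic
inequality, which forces it to be less than $\frac12$ (Lemma~\ref{lem:weight}). This is
the only decay estimate we use.
\item Applied to $g$ and $-g$, that estimate shows that near $p$ the projection $B_k$ is
exponentially close in operator norm to a Bergman projection on $\C^n$
(Proposition~\ref{prop:loc}). Since the kernels are holomorphic, Cauchy's inequalities
give all the $\Cr$ bounds.
\item If the model measure is multiplied by $1-a$ with $a$ small, its reproducing kernel
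$K$ is replaced by $\sum_\ell(\Pi a)^\ell K$. Inserting the Taylor expansion of $a$ gives
the full expansion and a formula for its coefficients.
\end{enumerate}
Beyond textbook facts, the only result we quote is the H\"ormander--Demailly
$L^2$ theorem.

The statements, and the plan of rescaling and extending the data to $\C^n$, are Chiang's.
Passing from a local reproducing formula to the global kernel by a $\db$-correction is
the scheme of \cite{BBS08}. Weighted estimates like those in step (1) go back to Christ
\cite{Chr91}, Delin \cite{Del98} and Lindholm \cite{Lin01}; see also \cite{Dal15}. They
rest on curvature bounds or on coercivity for $(0,1)$-forms, whereas we use only the gap
on functions. Conjugation by $e^g$ is the device of Combes and Thomas \cite{CT73}, and
our identity is a variant of those for pairs of projections in \cite[\S I.4.6]{Kat66}.
Neumann series for reproducing kernels are classical \cite{KS78}. For positive curvature,
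perturbations of the Bargmann--Fock kernel are used in \cite{HKSX16} and, with an
$L^2$-convergent series, by Tsai \cite[\S5.1]{Tsa25}.

\subsection{Setting and main results}
We write $B_k$ also for the orthogonal projection of $L^2(X,L^k)$ onto its holomorphic
sections, and we take kernels with respect to $dV_\omega=\omega^n/n!$. Choose
holomorphic coordinates $z$ centered at $p\in X$ on a neighborhood $D$, and a holomorphic
frame $e_L$ with $|e_L|_h^2=e^{-2\varphi}$ and $\varphi(0)=0$. Let
$\sum c_{\alpha\beta}z^\alpha\bar z^\beta$ be the Taylor series of $\varphi$. Let $dV$ be
Lebesgue measure, and put $v=dV_\omega/dV$.

A \emph{weight vector} is a vector $\Lambda=(\lambda_1,\dots,\lambda_n)$ of positive
rationals such that $\Lambda\cdot\nu_0=1$ for some $\nu_0\in\N_0^n$. Put
$|\Lambda|=\sum\lambda_j$ and
\[
S_kz=(k^{-\lambda_1}z_1,\dots,k^{-\lambda_n}z_n),\qquad
\varphi_\Lambda=\sum_{\Lambda\cdot(\alpha+\beta)\leq1}c_{\alpha\beta}z^\alpha\bar z^\beta,
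\qquad \varphi_k=k\,\varphi_\Lambda\circ S_k .
\]
The model $\varphi_\Lambda$ is \emph{quasihomogeneous} if all its monomials have
$\Lambda\cdot(\alpha+\beta)=1$, so that $\varphi_k=\varphi_\Lambda$. In that case, let
$K(z,w)$ be the reproducing kernel of the entire functions in $L^2(\mu)$, where
$\mu=v(0)e^{-2\varphi_\Lambda}dV$. The model Bergman kernel is
$\Bmod(z,w)=K(z,w)e^{-2\varphi_\Lambda(w)}$.

Let $\Gamma\subset[0,\infty)\times\mathbb Z/2$ be the set of finite sums of the pairs
\[
(\Lambda\cdot\nu-1,\ |\nu|\bmod 2),\qquad \nu\in\N_0^n,\quad \Lambda\cdot\nu\geq1 .
\]
The first components of the elements of $\Gamma$ form a discrete set
$\mathcal O_\Lambda=\{0=d_0<d_1<d_2<\cdots\}$, which is closed under addition. We put
$\Oeven=\{d:(d,0)\in\Gamma\}$. Finally, for $\delta\geq0$ let
\[
D_{k,\delta}=\{x\in D:|z_j(x)|<k^{-\lambda_j+\delta}\text{ for all }j\},\qquad D_k=D_{k,0}.
\]

\begin{definition}[{\cite[Definition 1.1]{Chi26}}]\label{def:good}
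The point $p$ is of \textbf{good finite type} if one can choose the coordinates, the frame
and $\Lambda=(\frac1{2m_1},\dots,\frac1{2m_n})$, with $m_j\in\N$, so that
$\varphi_\Lambda$ has no pluriharmonic terms and
\[
\varphi_\Lambda=\sum_{j=1}^nP_j(z_j)+Q(z).
\]
Here $P_j\neq0$ is a real homogeneous polynomial of degree $2m_j$ in $z_j,\bar z_j$, and
$Q$ is a plurisubharmonic polynomial each of whose monomials involves at least two of the
coordinates.
\end{definition}

Recall that $p$ lies in the \emph{ample locus} $\operatorname{Amp}(L)$ if $L$ has a metric
$he^{-\psi}$ with analytic singularities, smooth near $p$, whose curvature current
dominates a positive multiple of $\omega$ \cite{BEGZ10}. The following is
\cite[Theorem 1.2]{Chi26}. The pointwise $\Cr$-norms are defined in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Suppose that $X$ is compact, that $\ii\Theta_h(L)\geq0$, and that
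$p\in\operatorname{Amp}(L)$ is of good finite type. Let $r\in\N_0$.

\smallskip\noindent\textbf{(a) Localization and off-diagonal decay.}
For each $\delta>0$, we have $|B_k(x,y)|_{\Cr}=O(k^{-\infty})$ uniformly when one of the
two points is in $D_k$ and the other is in $X\setminus D_{k,\delta}$. There are
$\widehat B_k\in\Cinf(\C^n\times\C^n)$, determined for large $k$ by the germs of $h$ and
$\omega$ at $p$, such that
\[
|B_k(S_kz,S_kw)-\widehat B_k(z,w)|_{\Cr}=O(k^{-\infty})
\]
locally uniformly on $\C^n\times\C^n$.

\smallskip\noindent\textbf{(b) Asymptotic expansion.}
If $\varphi_\Lambda$ is quasihomogeneous, there are $\Phi_j\in\Cinf(\C^n\times\C^n)$ such
that, for every $N$,
\begin{equation}\label{eq:exp}
\Big|k^{-2|\Lambda|}B_k(S_kz,S_kw)-\Bmod(z,w)-\sum_{j=1}^Nk^{-d_j}\Phi_j(z,w)\Big|_{\Cr}
=O(k^{-d_{N+1}})
\end{equation}
locally uniformly on $\C^n\times\C^n$. Here $2|\Lambda|=\sum_j1/m_j$, and $\Bmod(0,0)>0$.
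If also $\varphi_\Lambda(-z)=\varphi_\Lambda(z)$, then $\Phi_j(0,0)=0$ whenever
$d_j\notin\Oeven$.
\end{theorem}

\subsection*{Organization of the paper}
The general theorems are stated in Section~\ref{sec:general}, and
Section~\ref{sec:prelim} collects standard tools. The weighted estimate is proved in
Section~\ref{sec:weight}, and the measure is rescaled in Section~\ref{sec:scale}.
Sections~\ref{sec:loc} and~\ref{sec:exp} contain the proofs of localization and of the
expansion. In Section~\ref{sec:good} we check the two gaps and deduce
Theorem~\ref{thm:main}.

\section{The general framework: two spectral gaps}\label{sec:general}

Until Section~\ref{sec:good}, $X$ need not be compact, no sign is imposed on the
curvature, and $\Lambda$ is any weight vector. Let $\Box_k=\db^*\db$ be the Kodaira
Laplacian on sections of $L^k$.

\begin{definition}[\cite{HM14}]
The \textbf{localized mild spectral gap} holds on $D$ if there are $C,N_0$ such that, for
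large $k$,
\begin{equation}\label{eq:locgap}
\|u-B_ku\|\leq Ck^{N_0}\|\Box_ku\|,\qquad u\in\Cinf_c(D,L^k).
\end{equation}
\end{definition}

Consider a measure $m$ on $\C^n$ whose density is locally bounded above and below by
positive constants. Let $\Pi$ be the orthogonal projection of $L^2(m)$ onto its entire
functions, and put $\Pi^\perp=I-\Pi$. We say that $m$ \emph{has a gap with constant $A$} if
\begin{equation}\label{eq:gap}
\|\Pi^\perp u\|\leq A\|\db u\|\qquad\text{whenever }u,\db u\in L^2(m),
\end{equation}
where $|\db u|^2=\sum|\partial u/\partial\bar z_j|^2$. The left side is the distance from
$u$ to the entire functions. Hence a gap persists, with a controlled constant, if $m$ is
multiplied by a function bounded above and below by positive constants.

\begin{definition}
The \textbf{model gap condition} holds if the measures $e^{-2\varphi_k}dV$, for large $k$,
have a gap with a common constant.
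\end{definition}

By the spectral theorem, this means that the Gaffney extensions of $\db^*\db$ on
$L^2(e^{-2\varphi_k}dV)$ have no spectrum in a fixed interval $(0,c)$, which is the
wording of \cite[Definition 2.2]{Chi26}. The next two results are
\cite[Theorems 2.3 and 2.5]{Chi26}, with $O(k^{-\infty})$ improved to $O(e^{-k^\gamma})$.

\begin{theorem}[Localization and off-diagonal decay]\label{thm:loc}
Assume the localized mild spectral gap on $D$ and the model gap condition. Let
$\widetilde B_k$ be the kernel \eqref{eq:tB}, and let $\delta>0$. There is $\gamma>0$ such
that, for every $r$:
\begin{enumerate}
\item[(a)] $|k^{-2|\Lambda|}B_k(S_kz,S_kw)-\widetilde B_k(z,w)|_{\Cr}=O(e^{-k^\gamma})$
locally uniformly on $\C^n\times\C^n$;
\item[(b)] for every compact $E\subset X$, we have $|B_k(x,y)|_{\Cr}=O(e^{-k^\gamma})$
uniformly when one of the two points is in $D_k$ and the other is in
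$E\setminus D_{k,\delta}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Full expansion]\label{thm:exp}
Under the same assumptions, let $\varphi_\Lambda$ be quasihomogeneous. Then \eqref{eq:exp}
holds for suitable smooth $\Phi_j$. If $\varphi_\Lambda$ is even, then $\Phi_j(0,0)=0$ for
$d_j\notin\Oeven$.
\end{theorem}

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $k$ is large and $C$ denotes constants independent of $k$. We write
$B(t)=\{z\in\C^n:|z|<t\}$ and $\omega_e=\frac\ii2\sum dz_j\wedge d\bar z_j$. We fix
$\chi_0\in\Cinf_c(B(4),[0,1])$ equal to $1$ on $B(3)$.

In a trivializing chart, sections and kernels are identified with functions, and $\varphi$
denotes the weight of the frame in use. As in \cite{Chi26}, the norms $|s(x)|_{\Cr}$ and
$|T(x,y)|_{\Cr}$ are the largest moduli of the derivatives of order at most $r$,
multiplied by $e^{-k\varphi(x)}$ and by $e^{-k\varphi(x)+k\varphi(y)}$ respectively. When
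$x=S_kz$ and $y=S_kw$, we keep these factors and differentiate in $z$ and $w$, which only
decreases the norms. The Bergman kernel has the local form
\begin{equation}\label{eq:form}
G(x,y)\,e^{-2k\varphi(y)},\qquad G\text{ holomorphic in }(x,\bar y).
\end{equation}

Put $\kappa=1+\max\lambda_j$. By a \emph{small ball} we mean a ball of radius $k^{-\kappa}$
in one of finitely many fixed trivializing charts, centered in a fixed compact subset of
that chart. Near $p$, a small ball has diameter $O(1/k)$ in the rescaled variable
$S_k^{-1}x$.

\begin{lemma}\label{lem:cauchy}
Let $V,V'$ be small balls with centers $x,y$, and let $r\in\N_0$.
\begin{enumerate}
\item[(i)] A holomorphic section $s$ of $L^k$ on $V$ satisfies
$|s(x)|_{\Cr}\leq Ck^C\|s\|_{L^2(V)}$.
\item[(ii)] If the kernel of a bounded operator $T$ on $L^2(X,L^k)$ has the form
\eqref{eq:form} on $V\times V'$, then $|T(x,y)|_{\Cr}\leq Ck^C\|T\|$.
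\end{enumerate}
\end{lemma}

\begin{proof}
The oscillation of $k\varphi$ on a small ball is bounded, so (i) is Cauchy's inequality.
For (ii), apply (i) to $Tu$ with $u$ supported in $V'$. By duality, for $|\alpha|\leq r$
the holomorphic section $\overline{\partial_x^\alpha G(x,\cdot)}$ has $L^2(V')$-norm at
most $Ck^Ce^{k\varphi(x)}\|T\|$. Now apply (i) to this section. Derivatives of the factor
$e^{-2k\varphi(y)}$ cost only powers of $k$.
\end{proof}

The next result is needed only in Section~\ref{sec:good}.

\begin{theorem}[H\"ormander--Demailly {\cite[Th\'eor\`emes 4.1 and 5.1]{Dem82}}]\label{thm:HD}
Let $Y$ be an $n$-dimensional manifold admitting a complete K\"ahler metric, and let
$\Omega$ be any K\"ahler form on $Y$. Let $L'$ be a holomorphic line bundle with a possibly
singular metric of curvature at least $c\,\Omega$, where $c>0$. Then every $\db$-closed,
square-integrable, $L'$-valued $(n,1)$-form $\alpha$ equals $\db u$ for an $(n,0)$-form $u$
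with $\|u\|^2\leq c^{-1}\|\alpha\|^2$. The norms are taken with respect to $\Omega$, and
that of $u$ does not depend on $\Omega$.
\end{theorem}

\section{A weighted estimate for the Bergman projection}\label{sec:weight}

\begin{lemma}\label{lem:weight}
Let $m$ have a gap with constant $A$, and put $\tau=1/(20A)$. Let $g$ be a bounded real
function on $\C^n$ with Lipschitz constant at most $\tau$. Then, for $u\in L^2(m)$,
\begin{align}
\|e^g\Pi u\|&\leq2\,\|e^gu\|,\label{eq:w1}\\
\|e^g\Pi^\perp u\|&\leq3A\,\|e^g\db u\|\qquad\text{if }\db u\in L^2(m).\label{eq:w2}
\end{align}
\end{lemma}

\begin{proof}
For $|t|\leq1$, let $J_t=e^{tg}\Pi e^{-tg}$. This is an idempotent with $J_t^*=J_{-t}$, and
it is norm continuous in $t$ because $g$ is bounded. Since $J_tu$ is $e^{tg}$ times an
entire function, we have $|\db J_tu|\leq\tau|J_tu|$. Hence \eqref{eq:gap} gives
\[
\|\Pi^\perp J_t\|\leq\tfrac1{20}\|J_t\|,\qquad
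\|J_t\Pi^\perp\|=\|\Pi^\perp J_{-t}\|\leq\tfrac1{20}\|J_t\|.
\]
Expanding the square shows that
\[
J_t-\Pi=J_t\Pi^\perp+\Pi^\perp J_t-(J_t-\Pi)^2 .
\]
So $s(t)=\|J_t-\Pi\|$ satisfies $s\leq\frac1{10}(1+s)+s^2$, which excludes the value
$s=\frac12$. As $s$ is continuous and $s(0)=0$, we get $\|J_1-\Pi\|<\frac12$. This proves
\eqref{eq:w1}.

Next let $f=e^g\Pi^\perp u$. Then $J_1f=0$, so $\|\Pi f\|\leq\frac12\|f\|$. Also
$\db f=e^g\db u+f\,\db g$, so \eqref{eq:gap} gives
$\|\Pi^\perp f\|\leq A\|e^g\db u\|+\frac1{20}\|f\|$. Adding the two bounds yields
\eqref{eq:w2}.
\end{proof}

\section{Scaling and extension of the measure}\label{sec:scale}

The rescaled measure is
\[
k^{2|\Lambda|}S_k^*\big(e^{-2k\varphi}dV_\omega\big)=e^{b_k}\,v(0)e^{-2\varphi_k}dV,\qquad
b_k=\log\frac{v\circ S_k}{v(0)}-2\big(k\varphi\circ S_k-\varphi_k\big).
\]
For $0<\varepsilon<\min\lambda_j$, put $R=k^\varepsilon$ and $U=B(5R)$, so that $S_k(U)$
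shrinks to $p$. Define
\[
a_k=\begin{cases}1-e^{b_k}&\text{on }U,\\0&\text{outside }U,\end{cases}
\qquad\qquad\mu_k=(1-a_k)\,v(0)e^{-2\varphi_k}dV .
\]
Thus $\mu_k$ is the rescaled measure on $U$ and the model measure elsewhere. The jump at
$\partial U$ is harmless, since we never differentiate $a_k$.

\begin{lemma}\label{lem:taylor}
If $\varepsilon$ is small enough, then $\sup|a_k|\leq Ck^{-d_1/2}$, and there are
polynomials $q_j$ in $z,\bar z$ such that, for every $N$ and some $M=M(N)$,
\begin{equation}\label{eq:ak}
\Big|a_k-\sum_{j=1}^Nk^{-d_j}q_j\Big|\leq Ck^{-d_{N+1}}(1+|z|)^M\qquad\text{on }\C^n .
\end{equation}
If $\Lambda\cdot\nu_0=1$ for some $\nu_0\in\N_0^n$ with $|\nu_0|$ even, then the degree
$\sigma$ of each monomial of $q_j$ satisfies $(d_j,\sigma\bmod2)\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\nu=\alpha+\beta$. A Taylor monomial $z^\alpha\bar z^\beta$ of
$\varphi-\varphi_\Lambda$ enters $b_k$ with the factor $k^{-d}$, where
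$d=\Lambda\cdot\nu-1>0$. For a monomial of $\log(v/v(0))$, the exponent is
$d=\Lambda\cdot\nu=\Lambda\cdot(\nu+\nu_0)-1>0$. In both cases $d\in\mathcal O_\Lambda$,
and $(d,|\nu|\bmod 2)\in\Gamma$ if $|\nu_0|$ is even. Taylor's formula of high order
therefore gives an estimate of the form \eqref{eq:ak} for $b_k$ on $U$, with $M$
independent of $\varepsilon$. The case $N=0$ reads
$|b_k|\leq Ck^{-d_1}(1+|z|)^{M_0}$. We take $\varepsilon M_0\leq d_1/2$ and obtain the first
claim.

Since $b_k$ is bounded on $U$, the function $e^{b_k}$ differs there from
$\sum_{i<\ell}b_k^i/i!$ by $O(k^{-\ell d_1}(1+|z|)^{\ell M_0})$. As $\mathcal O_\Lambda$ and
$\Gamma$ are closed under addition, this gives \eqref{eq:ak} on $U$ and the last claim.
Outside $U$ we have $a_k=0$ and $k\leq|z|^{1/\varepsilon}$, so \eqref{eq:ak} holds there
after increasing $M$.
\end{proof}

Fix such an $\varepsilon$, and put $\chi(z)=\chi_0(z/R)$. Let $\Pi_k$ and $K_k(z,w)$ be the
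projection onto the entire functions in $L^2(\mu_k)$ and its reproducing kernel. Define
\begin{equation}\label{eq:tB}
\widetilde B_k(z,w)=K_k(z,w)\,\chi(w)\,e^{-2k\varphi(S_kw)} .
\end{equation}
This function is smooth on $\C^n\times\C^n$, and it depends only on the restrictions of
$\varphi$ and $v$ to $S_k(U)$. Under the model gap condition, the measures $\mu_k$ have a
gap with a common constant $A$, because $\frac12\leq1-a_k\leq2$. We let $\tau=1/(20A)$.

\section{Localization: Proof of Theorem \ref{thm:loc}}\label{sec:loc}

We identify $U$ with $S_k(U)\subset X$, and sections of $L^k$ there with functions. Up to
the constant factor $k^{|\Lambda|}$ in the norm, which does not affect adjoints or
operator norms, $L^2(U,\mu_k)$ is then a subspace of both $L^2(X,L^k)$ and
$L^2(\C^n,\mu_k)$. Let $\eta$ be the indicator function of $B(R)$. As $\chi$ and $\eta$ are
supported in $U$, we may regard $\chi\Pi_k\eta$ as an operator on $L^2(X,L^k)$.

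\begin{proposition}\label{prop:loc}
Under the two gap assumptions, $\|B_k\eta-\chi\Pi_k\eta\|\leq Ck^Ce^{-\tau R}$.
\end{proposition}

\begin{proof}
Let $g(z)=\tau\min\{\operatorname{dist}(z,B(R)),R\}$. It vanishes on $B(R)$ and equals
$\tau R$ outside $B(2R)$.

Let $s$ be a holomorphic section in $L^2(X,L^k)$. Since $\eta\chi=\eta$, estimate
\eqref{eq:w2} for $-g$ gives
\[
\|\eta s-\eta\Pi_k(\chi s)\|\leq\|e^{-g}\Pi_k^\perp(\chi s)\|
\leq3A\|e^{-g}s\,\db\chi\|\leq Ce^{-\tau R}\|s\| .
\]
In other words, $\|\eta B_k-\eta\Pi_k\chi B_k\|\leq Ce^{-\tau R}$. Taking adjoints, we get
\begin{equation}\label{eq:half1}
\|B_k\eta-B_k\chi\Pi_k\eta\|\leq Ce^{-\tau R}.
\end{equation}

Now let $f=\Pi_k\eta u$ with $\|u\|\leq1$. By \eqref{eq:w1}, the norm of $f$ outside
$B(2R)$ is at most $2e^{-\tau R}$. The section $\Box_k(\chi f)=\db^*(f\db\chi)$ is a
combination of $f$ and its first derivatives, with coefficients that are $O(k^C)$ and
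supported in $\{3R\leq|z|\leq4R\}$. Small balls centered in this shell lie in
$U\setminus B(2R)$, so Lemma~\ref{lem:cauchy}(i) gives
$\|\Box_k(\chi f)\|\leq Ck^Ce^{-\tau R}$. By \eqref{eq:locgap},
\begin{equation}\label{eq:half2}
\|\chi\Pi_k\eta-B_k\chi\Pi_k\eta\|\leq Ck^Ce^{-\tau R}.
\end{equation}
Combine \eqref{eq:half1} and \eqref{eq:half2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Let $T=B_k\eta-\chi\Pi_k\eta$, and let $y=S_kw$ with $w$ in a fixed bounded set. Then
$\eta=1$ on the small ball about $y$.

If $x=S_kz$ with $z$ bounded, then $\chi=1$ on the small ball about $x$. On the product of
the two balls, the kernel of $T$ is $B_k(S_kz,S_kw)-k^{2|\Lambda|}\widetilde B_k(z,w)$,
which has the form \eqref{eq:form}. Lemma~\ref{lem:cauchy}(ii) and
Proposition~\ref{prop:loc} give (a) for any $\gamma<\varepsilon$.

Statement (b) does not involve $\widetilde B_k$, so we may decrease $\varepsilon$ and
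assume $\varepsilon<\delta$. For $x\in E\setminus D_{k,\delta}$, the small ball about $x$
then misses the support of $\chi$, so the kernel of $T$ there is $B_k(x,y)$. The same lemma
gives the required bound. Applying it to $T^*$ gives the bound with $x$ and $y$ exchanged.
\end{proof}

\begin{remark}
We have used only that $\mu_k$ equals the rescaled measure on $U$ and is uniformly
comparable to $e^{-2\varphi_k}dV$. Hence (a) also holds for the kernel $\widetilde B_k$ of
\cite{Chi26}, which is defined by a smooth extension with these properties.
\end{remark}

\section{Full asymptotic expansion: Proof of Theorem \ref{thm:exp}}\label{sec:exp}

Now $\mu_k=(1-a_k)\mu$ with $\mu$ independent of $k$. In this section, the norms and the
projection $\Pi$ refer to $L^2(\mu)$. We write $K_w=K(\cdot,w)$ and $K_{k,w}=K_k(\cdot,w)$.

\begin{lemma}\label{lem:poly}
Put $\|u\|_M=\|(1+|z|)^Mu\|$. For each $M\geq0$, we have $\|\Pi u\|_M\leq C_M\|u\|_M$, and
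$\|K_w\|_M$ is locally bounded in $w$.
\end{lemma}

\begin{proof}
For a fixed large $t$, the function $M\log(t+|z|)$ has Lipschitz constant as small as we
wish. Apply \eqref{eq:w1} to its minimum with $\ell$, and let $\ell\to\infty$. This proves
the first claim. By the mean value property, $K_w=\Pi\theta_w$, where $\theta_w$ is a fixed
constant times $e^{2\varphi_\Lambda}\mathbf 1_{w+B(1)}$. This gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The spaces $L^2(\mu)$ and $L^2(\mu_k)$ contain the same entire functions $f$, and for each
of them
\[
(f\,|\,K_w)_\mu=f(w)=\big(f\,\big|\,(1-a_k)K_{k,w}\big)_\mu .
\]
Hence $K_w=K_{k,w}-\Pi a_kK_{k,w}$. Since $\|\Pi a_k\|\leq Ck^{-d_1/2}$, we obtain
\begin{equation}\label{eq:series}
K_{k,w}=\sum_{\ell=0}^\infty(\Pi a_k)^\ell K_w\qquad\text{in }L^2(\mu).
\end{equation}

Fix $N$, and keep $w$ in a compact set. The terms with $\ell\geq2d_{N+1}/d_1$ add up to
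$O(k^{-d_{N+1}})$. In each of the finitely many other terms, substitute \eqref{eq:ak} and
multiply out. By Lemma~\ref{lem:poly}, any product of copies of $\Pi$ and of multiplications
by polynomially bounded functions sends $K_w$ to a bounded subset of $L^2(\mu)$. So every
product that contains a remainder from \eqref{eq:ak}, or whose total exponent exceeds $d_N$,
is $O(k^{-d_{N+1}})$. Therefore
\begin{equation}\label{eq:L2exp}
\Big\|K_{k,w}-\sum_{j=0}^Nk^{-d_j}F_j(\cdot,w)\Big\|=O(k^{-d_{N+1}}),
\end{equation}
where $F_0=K$ and, for $j\geq1$,
\begin{equation}\label{eq:Fj}
F_j(\cdot,w)=\sum_{\substack{\ell\geq1,\ i_1,\dots,i_\ell\geq1\\
d_{i_1}+\dots+d_{i_\ell}=d_j}}\Pi q_{i_1}\Pi q_{i_2}\cdots\Pi q_{i_\ell}K_w .
\end{equation}

All functions in \eqref{eq:L2exp} are entire in $z$, so the same bound holds pointwise,
locally uniformly in $(z,w)$. In particular, $F_N$ is the locally uniform limit of
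$k^{d_N}(K_k-\sum_{j<N}k^{-d_j}F_j)$. By induction, each $F_j$ is holomorphic in
$(z,\bar w)$. Cauchy's inequalities now give the bound for all derivatives.

By Taylor's formula, locally uniformly with all derivatives,
\[
e^{-2k\varphi(S_kw)}=e^{-2\varphi_\Lambda(w)}\sum_{j=0}^Nk^{-d_j}r_j(w)+O(k^{-d_{N+1}}),
\]
where the $r_j$ are polynomials, $r_0=1$, and $r_j(0)=0$ for $j\geq1$. The weight factors in
$|\cdot|_{\Cr}$ are now locally bounded. Multiplying the two expansions and using
\eqref{eq:tB} and Theorem~\ref{thm:loc}(a), we get \eqref{eq:exp} with
\[
\Phi_j(z,w)=e^{-2\varphi_\Lambda(w)}\sum_{d_i+d_l=d_j}F_i(z,w)\,r_l(w).
\]
In particular, $\Phi_j(0,0)=F_j(0,0)$.

Suppose that $\varphi_\Lambda$ is even. It is not zero, because the Euclidean Laplacian has
no spectral gap. Any one of its monomials provides a $\nu_0$ with $\Lambda\cdot\nu_0=1$ and
$|\nu_0|$ even. Split each $q_i$ in \eqref{eq:Fj} into monomials. By
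Lemma~\ref{lem:taylor}, the total degree $\sigma$ of the monomials in any resulting term
satisfies $(d_j,\sigma\bmod2)\in\Gamma$. So $\sigma$ is odd if $d_j\notin\Oeven$. Since
$\Pi$ commutes with the reflection $z\mapsto-z$ and $K(\cdot,0)$ is even, the function
$F_j(\cdot,0)$ is then odd. Hence $\Phi_j(0,0)=0$.
\end{proof}

\section{Good finite type: Proof of Theorem \ref{thm:main}}\label{sec:good}

We now assume the hypotheses of Theorem~\ref{thm:main}. The first proposition is known from
\cite{HM14}, and we include the standard argument.

\begin{proposition}\label{prop:locgap}
After shrinking $D$, the localized mild spectral gap holds on $D$.
\end{proposition}

\begin{proof}
Let $\theta=\ii\Theta_h(L)$, and take $\psi$ as in the definition of
$\operatorname{Amp}(L)$. It is smooth on the complement $Y$ of an analytic set
$Z\not\ni p$, and it tends to $-\infty$ along $Z$. On $Y$, the form
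$\Omega=\theta+\ii\partial\db\psi$ is K\"ahler and dominates a positive multiple of
$\omega$. After subtracting a constant, we have $\psi\leq-1$ and
$\theta/(-\psi)\leq\frac12\Omega$. The function $\rho=\log(-\psi)$ exhausts $Y$, and
\[
\Omega-\ii\partial\db\rho=\Omega+\frac{\Omega-\theta}{-\psi}+\ii\partial\rho\wedge\db\rho
\geq\tfrac12\Omega+\ii\partial\rho\wedge\db\rho .
\]
So the left side is a complete K\"ahler metric on $Y$.

Give $K_X^{-1}$ the metric induced by $\omega$, and choose $k_0$ with
$k_0\Omega+\ii\Theta(K_X^{-1})\geq\Omega$. For $k\geq k_0$, give $L^k$ the metric
$h^ke^{-k_0\psi}$. Then $L'=L^k\otimes K_X^{-1}$ has curvature
\[
(k-k_0)\theta+k_0\Omega+\ii\Theta(K_X^{-1})\geq\Omega ,
\]
and $L'$-valued $(n,q)$-forms are $L^k$-valued $(0,q)$-forms. Take $D\Subset Y$, so that on
$D$ the function $\psi$ is bounded and $\Omega$ is comparable to $\omega$. For
$u\in\Cinf_c(D,L^k)$, Theorem~\ref{thm:HD} gives $u'$ with $\db u'=\db u$ on $Y$ and
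\[
\|u'\|^2\leq\int_Y|u'|^2_{h^k}e^{-k_0\psi}dV_\omega\leq C\|\db u\|^2 .
\]
The section $u-u'$ is holomorphic on $Y$ and square integrable, so it extends across $Z$.
Consequently,
\[
\|u-B_ku\|^2\leq\|u'\|^2\leq C\|\db u\|^2=C\,(\Box_ku\,|\,u-B_ku),
\]
and \eqref{eq:locgap} follows with $N_0=0$.
\end{proof}

As in \cite[\S9]{Chi26}, we obtain the model gap by adding a bounded function to the weight.
We construct that function by a convolution, a device from the theory of Fock spaces
(cf.\ \cite[Lemma 6]{OC02}).

\begin{lemma}\label{lem:bounded}
There are a bounded smooth function $f$ on $\C^n$ and $c>0$ such that
$\ii\partial\db(\varphi_k+f)\geq c\,\omega_e$ for all $k$.
\end{lemma}

\begin{proof}
We have $\varphi_k=\sum P_j+k\,Q\circ S_k$, and the last term is plurisubharmonic. So it is
enough to find bounded smooth functions $f_j$ on $\C$ with $\inf\Delta(P_j+f_j)>0$, and to
put $f=\sum f_j(z_j)$.

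On the $j$th axis, the subharmonic functions $k\varphi\circ S_k$ converge to $P_j$. Thus
$q=\Delta P_j$ is nonnegative, and $q\neq0$ because $P_j\neq0$ has no harmonic terms. Let
$\mathbb D$ be the unit disc, and put
\[
H(\zeta)=-\frac1{2\pi}\Big(\log|\zeta|+\frac{1-|\zeta|^2}2\Big)\mathbf 1_{\mathbb D}(\zeta),
\qquad f_j=H*\frac q{1+q}.
\]
The function $H$ is integrable with compact support, so $f_j$ is bounded and smooth. Since
$\Delta H=\pi^{-1}\mathbf 1_{\mathbb D}-\delta_0$ and $q\geq q/(1+q)$, we have
\[
\Delta(P_j+f_j)(\zeta)\geq I\big(q(\zeta+\cdot)\big),\qquad\text{where }
I(u)=\frac1\pi\int_{\mathbb D}\frac{|u|}{1+|u|}\,dV .
\]
The translates of $q$ share their nonzero part of top degree. They therefore avoid a fixed
ball about $0$ in the finite-dimensional space of polynomials of degree at most $2m_j-2$.
The functional $I$ is continuous, increases along rays, and has a positive minimum on the
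boundary of that ball. This minimum is the required lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:bounded} and Theorem~\ref{thm:HD} on $Y=\C^n$, the measures
$e^{-2(\varphi_k+f)}dV$ have a gap with a common constant. Since $f$ is bounded, the model
gap condition holds. In view of Proposition~\ref{prop:locgap}, Theorems~\ref{thm:loc}
and~\ref{thm:exp} apply. With $E=X$ and $\widehat B_k=k^{2|\Lambda|}\widetilde B_k$, they
give every assertion except $\Bmod(0,0)>0$.

For this last point we use a logarithmic pole, as in \cite{Chi26}. For large $t$, the weight
\[
\psi=\varphi_\Lambda+f+\frac n2\log\frac{|z|^2}{t^2+|z|^2}
\]
satisfies $\ii\partial\db\psi\geq\frac c2\,\omega_e$. Theorem~\ref{thm:HD} gives
$u\in L^2(e^{-2\psi}dV)$ with $\db u=\db\chi_0$. Near $0$, the function $u$ is holomorphic
and $e^{-2\psi}$ is not integrable, so $u(0)=0$. Since $\psi\leq\varphi_\Lambda+C$, the
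entire function $\chi_0-u$ lies in $L^2(\mu)$, and it equals $1$ at the origin. Hence
$\Bmod(0,0)=K(0,0)\geq\|\chi_0-u\|^{-2}>0$.
\end{proof}

\end{document}
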